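# Limits in $nCAT$ by weighting the objects

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Most constructions with sets are limits of one kind or another, and one would like to make the same constructions with $n$-categories. For Tamsamani's $n$-categories [T], Simpson [S2] defined inverse and direct limits and proved that they exist. This note gives a short proof of his theorem.

Let $nCAT$ be the $(n+1)$-category of small fibrant $n$-categories, and let $nCAT'$ be any fibrant replacement of it. A family of $n$-categories indexed by $A$ is a morphism $\varphi:A\to nCAT'$. For each object $V$ there is an $n$-category $Hom(V,\varphi)$ of cones from $V$ to $\varphi$. A cone with vertex $U$ is an *inverse limit* if composing with it gives an equivalence $Hom(V,U)\to Hom(V,\varphi)$ for all $V$. *Direct limits* are defined dually.

**Theorem** (4.0.1, 5.0.1). *Let $n\geq 0$ and let $A$ be a small $(n+1)$-category, or just a small $(n+1)$-precat. Then every morphism $A\to nCAT'$ has an inverse limit and a direct limit.*

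There are two difficulties. The family $\varphi$ need not land in the strict object $nCAT$. Even when it does, strict cones need not account for all cones, as the example of fiber products shows.

One replacement removes both. We resolve $A$ by a projectively cofibrant simplicial object $B$, *without requiring its objects to form a set*. Each object $x$ of $A$ is thereby thickened to a contractible $n$-precat $B(x)$, its *weight*. Over $B$ the family becomes strict, and strict cones compute all cones. The inverse limit is then an equalizer and the direct limit is a coequalizer. The only facts about $n$-categories that we use are the basic properties of their closed model structure, listed in 2.2.1.

The original proof [S2], which is also the basis for the treatment in [S3, Part V], obtains inverse limits from a series of extension lemmas for shells of simplices. It deduces direct limits by a separate argument involving cardinality bounds and the splitting of a homotopy projector. We use none of these steps.

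More general theorems, allowing arbitrary weights, are now known in other models. Moser, Rasekh and Rovelli [MRR2, §8] use their Quillen equivalences for the homotopy coherent nerve and for straightening. One can also use the theory of enriched $\infty$-categories [He], together with a comparison of models [Ha]. For limits in quasi-categories see Lurie [L1, 4.2.4] and Riehl and Verity [RV]; the latter avoid straightening by analysing homotopy coherent realizations. The proof below needs no comparison of models, coherent nerve, straightening theorem or rectification theorem.

Its ingredients have earlier sources.

- Computing homotopy limits with a cofibrant weight goes back to Bousfield and Kan [BK].
- Studying limits through a non-discrete object of objects is the point of view of Grandis and Paré [GP] and of [MRR1], [MRR2], where simplicial objects also encode weights. This is the closest work to ours.
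- The use of projective model structures to accommodate strict nerves appears in [Be], [L2] and [Hor].
- The categories $\Delta_S$ come from Bergner and Lurie, and the collapsing operation of 2.3.3 is standard; see [S3] and [St, §1].
- Lemma 4.2.2 is a case of Joyal's comparison of the two slice constructions, cf. [L1, 4.2.1] and [MRR2]. We prove it directly.

What I have not found in the literature is their combination in 4.1.1 and 4.2.3.

<p align="center"><em>Organization</em></p>

In §2 we list the facts we need and introduce weighted precats. In §3 we define limits and prove one invariance property. Inverse limits are constructed in §4 and direct limits in §5. In §6 we work out fiber products and pushouts.

## 2. Preliminary remarks

### 2.1 $n$-categories

**2.1.1.** Let $nPC$ be the category of $n$-precats, that is, of presheaves on the quotient $\Theta^n$ of $\Delta^n$ defined in [S1]. Its internal Hom is denoted $\underline{Hom}$.

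For a set $S$, let $\Delta_S$ be the category of nonempty finite sequences in $S$, with one arrow $(x_{\theta(0)},\dots,x_{\theta(k)})\to(x_0,\dots,x_p)$ for each order-preserving $\theta:[k]\to[p]$. An $(n+1)$-precat $Y$ amounts to a set of objects $Y_0$ and a functor
$$
\Delta_{Y_0}^{o}\to nPC,\qquad (y_0,\dots,y_p)\mapsto Y(y_0,\dots,y_p),
$$
such that $Y(y)=\ast$ for every $y$. The word *precat*, used alone, will mean $(n+1)$-precat.

**2.1.2.** A precat $Y$ is *Segal* if the maps
$$
Y(y_0,\dots,y_p)\to Y(y_0,y_1)\times\dots\times Y(y_{p-1},y_p)
$$
are weak equivalences. Every $(n+1)$-category is Segal. We call $Y$ *strict* if these maps are isomorphisms, so that $Y$ is the nerve of a category enriched in $nPC$. The precat $nCAT$ is strict: its objects are the small fibrant $n$-categories, and $nCAT(V,W)=\underline{Hom}(V,W)$.

### 2.2 The closed model structure

**2.2.1.** We use the following facts. They are from [S1] (Theorems 3.1 and 7.1, Lemmas 3.4, 3.5, 7.2 and 7.3). For a complete and corrected construction of the model structure, see [S3, Part IV].

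**(A)** For each $k$, the category $kPC$ is a cofibrantly generated model category. The cofibrations are the maps which are injective at every object of $\Theta^k$ of length less than $k$. In particular, monomorphisms are cofibrations and all objects are cofibrant. If $E\to E'$ and $F\to F'$ are cofibrations, then so is
$$
(E\times F')\cup^{E\times F}(E'\times F)\to E'\times F',
$$
and it is trivial if either of the two is trivial.

**(B)** A morphism of precats which is the identity on objects, and a weak equivalence on each $Y(y_0,\dots,y_p)$, is a weak equivalence.

**(C)** Fibrant precats are $(n+1)$-categories, and the weak equivalences between $(n+1)$-categories are the fully faithful, essentially surjective morphisms. Equivalent objects of a fibrant precat $X$ are joined by a morphism $\overline I\to X$, where $\overline I$ is the contractible groupoid with objects $0,1$.

"Small" refers to a fixed universe, and other constructions may take place in a larger one. Fibrant and cofibrant replacements are made by the small object argument, so they preserve smallness.

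**2.2.2.** We also use the gluing lemma [Hov, 5.2.6], valid in any model category, and the following case of its dual. Suppose given a commutative square of fibrant objects whose vertical maps are fibrations and whose horizontal maps are weak equivalences. Then the induced map between the vertical fibers over corresponding points is a weak equivalence.

**2.2.3.** By (A), products in $nPC$ preserve weak equivalences. A Segal precat $Y$ therefore gives a category $hY$ enriched in the homotopy category $Ho(nPC)$. Its morphism objects are the $Y(x,y)$, and its composition is
$$
Y(x,y)\times Y(y,z)\xleftarrow{\ \sim\ }Y(x,y,z)\to Y(x,z).
$$
This construction is functorial in $Y$. An *arrow* $x\to y$ of $hY$ is a map $\ast\to Y(x,y)$ in $Ho(nPC)$. Objects joined by a morphism $\overline I\to Y$ are isomorphic in $hY$.

### 2.3 Weighted precats

**2.3.1—Definition.** A *weighted precat* $K$ is a set $S$ of objects together with any functor $K:\Delta_S^o\to nPC$. We put no condition on the *weights* $K(x)$. A morphism is a map on objects together with a natural transformation over it.

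A morphism which is the identity on objects is a *levelwise* cofibration, fibration or weak equivalence if each $K(x_0,\dots,x_p)\to L(x_0,\dots,x_p)$ is one.

Products are formed by multiplying the object sets and multiplying the values. For $E\in nPC$, we write $K\times E$ for the weighted precat with the same objects as $K$ and values $K(x_0,\dots,x_p)\times E$. A simplicial subset $K$ of the nerve of a poset $P$ is regarded as a weighted precat with object set $P$. Its value is $\ast$ on the simplices of $K$ and $\emptyset$ on all other sequences.

**2.3.2.** Suppose that a map from the objects of $K$ to those of $Y$ is given; it will always be clear from the context. Let $Map(K,Y)$ be the $n$-precat representing the functor
$$
E\mapsto\{\text{morphisms }K\times E\to Y\text{ inducing the given map on objects}\}.
$$
By Yoneda's lemma, $Map(\Delta^p,Y)=Y(y_0,\dots,y_p)$.

**Lemma 2.3.3.** *Let $X$ be a fibrant precat and $K\to L$ a levelwise cofibration. Then $Map(L,X)\to Map(K,X)$ is a fibration between fibrant objects. It is a trivial fibration if $K\to L$ is a levelwise trivial cofibration.*

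*Proof:* A lifting problem against a cofibration $E\to F$ is the problem of extending a morphism to $X$ along
$$
(K\times F)\cup^{K\times E}(L\times E)\to L\times F.
$$
By (A) this map is a levelwise cofibration, and it is trivial if $E\to F$ or $K\to L$ is. So it suffices to show that morphisms to $X$ extend along any levelwise trivial cofibration, which we again call $K\to L$. Fibrancy of the mapping objects is the case where the source is levelwise empty.

Collapse the weights of $K$ along the degeneracy maps, by setting
$$
\overline K(x,\dots,x)=K(x,\dots,x)\cup^{K(x)}\ast
$$
and leaving the values on nonconstant sequences unchanged. Then $\overline K$ is a precat, and morphisms $K\to X$ are the same as morphisms $\overline K\to X$.

The degeneracy $K(x)\to K(x,\dots,x)$ is split by a face map, naturally in $K$. In particular it is a cofibration, so $\overline K\to\overline L$ is a levelwise weak equivalence by the gluing lemma. At any object of $\Theta^n$ where $K\to L$ is injective, the splitting also gives
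$$
K(x,\dots,x)\cap L(x)=K(x),
$$
so $\overline K\to\overline L$ is injective there too. By (A) and (B), $\overline K\to\overline L$ is a trivial cofibration of precats. The extension exists because $X$ is fibrant. ///

**2.3.4.** The weighted precats with a fixed object set $S$ carry the *projective* model structure, whose fibrations and weak equivalences are levelwise. Its cofibrations are in particular levelwise cofibrations [Hi, 11.6.1, 11.6.3].

If $B$ is projectively cofibrant, then $Map(B,-)$ preserves fibrations and trivial fibrations. Indeed, a lifting problem for $Map(B,Y)\to Map(B,Z)$ against $E\to F$ asks for a lift of $B$ along
$$
Y^F\to Y^E\times_{Z^E}Z^F,
$$
where exponents denote levelwise $\underline{Hom}$. In the relevant cases this is a levelwise trivial fibration, by (A). By Ken Brown's lemma [Hov, 1.1.12], $Map(B,-)$ also preserves weak equivalences between levelwise fibrant objects.

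**2.3.5.** For a weighted precat $B$ and a precat $Y$, define a precat $[B,Y]$ as follows. Its objects are the morphisms $B\to Y$, and $[B,Y](f_0,\dots,f_p)$ is the fiber of
$$
Map(B\times\Delta^p,Y)\to\prod_{i=0}^{p}Map(B\times\{i\},Y)
$$
over $(f_0,\dots,f_p)$. The projection $B\to\ast$ gives a morphism $\delta:Y\to[B,Y]$, written $V\mapsto V_B$.

If $A$ is a precat, then $[A,Y]$ is the usual $\underline{Hom}(A,Y)$. In both cases a map from $E$ to the value at $(f_0,\dots,f_p)$ is a morphism $A\times\Delta^p\times E\to Y$ which restricts on $A\times\{i\}\times E$ to the pullback of $f_i$. In particular, if $Y$ is fibrant then $[A,Y]$ is fibrant by (A), and hence Segal.

**2.3.6.** If $Y$ is strict, then $[B,Y]$ is strict for every $B$. Moreover $[B,Y](f,g)$ is the subobject of $\prod_x\underline{Hom}(B(x),Y(fx,gx))$ consisting of the families $(c_x)$ such that
$$
g(b)\circ c_x(sb)=c_y(tb)\circ f(b)\qquad\text{for }b\in B(x,y). \tag{1}
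$$
Here $s$ and $t$ are the face maps to $B(x)$ and $B(y)$, and the equation is shorthand for an equalizer.

To see this, evaluate at an object of $\Theta^n$. Taking the disjoint union over sequences of objects, $B\times E$ becomes a simplicial set $K$, and $Y$ becomes the nerve of an ordinary category. A map from $K\times\Delta^p$ to such a nerve is a string of $p$ natural transformations. Each of these is a family of arrows, indexed by the vertices of $K$, which commutes with the edges. This is condition (1).

## 3. The definitions of direct and inverse limits

### 3.1 Limits

Suppose that $Y$ and $[B,Y]$ are Segal. For $f:B\to Y$ and $V\in Y_0$, put
$$
Hom(V,f)=[B,Y](V_B,f),\qquad Hom(f,V)=[B,Y](f,V_B).
$$

**3.1.1—Definition.** An arrow $\epsilon:U_B\to f$ of $h[B,Y]$ is an *inverse limit* of $f$ if, for every $V\in Y_0$, the composite
$$
Y(V,U)\xrightarrow{\ \delta\ }[B,Y](V_B,U_B)\xrightarrow{\ \epsilon\circ-\ }Hom(V,f)
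$$
is an isomorphism in $Ho(nPC)$. An arrow $\epsilon:f\to U_B$ is a *direct limit* if the corresponding maps $Y(U,V)\to Hom(f,V)$ are isomorphisms.

This condition involves only the enriched functor $hY\to h[B,Y]$. So it is enough to test one $V$ in each isomorphism class of $hY$, and the existence of a limit depends only on the isomorphism class of $f$.

**3.1.2.** For a precat $A$ and a fibrant precat $X$, this agrees with [S2, 3.1.1, 3.2.1]. Indeed, $D=[A,X]$ is fibrant, so by 2.3.3 the arrow $\epsilon$ is represented by an object of $Hom(U,f)$, and the map
$$
D(V_A,U_A,f)\to D(V_A,U_A)\times D(U_A,f)
$$
is a trivial fibration. Pulling back along $(\delta,\epsilon)$ gives a trivial fibration $P\to X(V,U)$. The condition in [S2] is that the remaining edge $P\to Hom(V,f)$ be an equivalence. The zigzag $X(V,U)\leftarrow P\to Hom(V,f)$ is exactly the composite in 3.1.1. The case of direct limits is the same.

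### 3.2 Invariance

**Lemma 3.2.1.** *Let $X$ be a fibrant precat and $u:B\to B'$ a levelwise trivial cofibration. If one of $[B,X]$ and $[B',X]$ is Segal, so is the other. In that case $f:B'\to X$ has an inverse (resp. direct) limit if and only if $fu$ does.*

*Proof:* By 2.3.3, the restriction $[B',X]\to[B,X]$ is surjective on objects. Also by 2.3.3, we may apply 2.2.2 to the maps whose fibers define these two precats. It shows that each
$$
[B',X](f_0,\dots,f_p)\to[B,X](f_0u,\dots,f_pu)
$$
is a weak equivalence. This proves the first assertion. The second follows because $h[B',X]\to h[B,X]$ is fully faithful and commutes with $\delta$. ///

## 4. Limits in $nCAT'$

From now on $C=nCAT$, and $j:C\to X=nCAT'$ is a weak equivalence to a fibrant precat. By (C) and the Segal condition, all the maps
$$
j:C(y_0,\dots,y_p)\to X(jy_0,\dots,jy_p) \tag{2}
$$
are weak equivalences. Their sources are fibrant by (A), and their targets are fibrant by 2.3.3.

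**Theorem 4.0.1.** *If $A$ is a small precat, every morphism $\varphi:A\to X$ has an inverse limit.*

### 4.1 Construction of the limit

Choose a small projectively cofibrant replacement $q:B\to A$ among the weighted precats with object set $S=A_0$.

**Lemma 4.1.1.** *The precat $[B,X]$ is Segal. There is a morphism $\psi:B\to C$ such that $\varphi$ has an inverse (resp. direct) limit if and only if $j\psi$ does.*

*Proof:* We first move the objects. By (C), for each $x\in S$ we can choose a morphism $\overline I\to X$ joining $\varphi(x)$ to an object $j\psi(x)$, with $\psi(x)\in C_0$. Extend these morphisms and $\varphi$ along the trivial cofibration
$$
(A\times\{0\})\cup(S\times\overline I)\to A\times\overline I.
$$
This gives a morphism $\overline I\to[A,X]$ starting at $\varphi$. Replacing $\varphi$ by the other end, we may assume that $\varphi(x)=j\psi(x)$ for all $x\in S$.

Pull $C$ and $X$ back to weighted precats with object set $S$. By (2), $j$ becomes a weak equivalence between fibrant objects of the projective model structure. Since $B$ is cofibrant, $\varphi q$ lifts through $j$ up to homotopy [Hov, 1.2.5]. Thus there are a morphism $\psi:B\to C$, a cylinder $B\sqcup B\hookrightarrow Z\xrightarrow{\sim}B$, and a morphism $H:Z\to X$ whose two ends are $\varphi q$ and $j\psi$.

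Let $A'=A\cup^BZ$, where the first end of $Z$ is attached by $q$. Then $\varphi$ and $H$ define a morphism $\varphi':A'\to X$. The inclusion of $A$ and the second end of $Z$ give
$$
A\xrightarrow{\ u\ }A'\xleftarrow{\ w\ }B,\qquad\varphi'u=\varphi,\qquad\varphi'w=j\psi.
$$
The map $A\sqcup B\to A'$ is a pushout of $B\sqcup B\to Z$, so $u$ and $w$ are levelwise cofibrations. The map $u$ is a pushout of a trivial cofibration, so it is a weak equivalence. The retraction $r:A'\to A$ satisfies $ru=1$ and $rw=q$, so $w$ is a weak equivalence too. Since $[A,X]$ is Segal, we conclude by applying 3.2.1 first to $u$ and then to $w$. ///

**4.1.2.** Define $U=Hom(\ast,\psi)$, computed in the strict precat $[B,C]$. By (1), it is the small $n$-precat
$$
U=\Big\{(c_x)\in\prod_{x\in S}\underline{Hom}(B(x),\psi(x))\ :\ \psi(b)\big(c_x(sb)\big)=c_y(tb)\text{ for }b\in B(x,y)\Big\}.
$$
The functor $\underline{Hom}(V,-)$ preserves products and equalizers. Hence (1) also gives isomorphisms
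$$
\underline{Hom}(V,U)\cong Hom(V,\psi)\qquad(V\in C_0), \tag{3}
$$
which are natural in $V$ in the enriched sense. It remains to show that $U$ is fibrant and that these strict cones compute the cones in $X$.

### 4.2 Cones

**4.2.1.** Let $Y$ be a precat and $V\in Y_0$. Define a weighted precat $Y_{V/}$ with the same objects as $Y$ by
$$
Y_{V/}(y_0,\dots,y_p)=\text{the fiber of }\ Map(\Delta^p\times\Delta^1,Y)\to Map(\Delta^p\times\{0\},Y)
$$
over the degenerate simplex at $V$. Here the map on objects is $(i,0)\mapsto V$ and $(i,1)\mapsto y_i$. Restriction to $\Delta^p\times\{1\}$ gives a morphism $\pi:Y_{V/}\to Y$.

By the exponential law for simplicial objects, a morphism $B\to Y_{V/}$ is the same as a morphism $B\times\Delta^1\to Y$ equal to $V_B$ on $B\times\{0\}$. Applying this to each $B\times E$, we obtain, for $f:B\to Y$,
$$
Hom(V,f)=\text{the fiber of }\ Map(B,Y_{V/})\to Map(B,Y)\ \text{ over }f. \tag{4}
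$$

**Lemma 4.2.2.** *Restriction to the simplex with vertices $(0,0),(0,1),(1,1),\dots,(p,1)$ gives a map*
$$
\rho:Y_{V/}(y_0,\dots,y_p)\to Y(V,y_0,\dots,y_p).
$$
*It is a trivial fibration if $Y$ is fibrant, and an isomorphism if $Y$ is strict.*

*Proof:* Suppose that $Y$ is fibrant. Write $T=\Delta^p\times\{0\}$. For a simplicial subset $K$ of the prism $\Delta^p\times\Delta^1$, let $R(K)\subset Map(K,Y)$ consist of the maps which are degenerate at $V$ on $K\cap T$. The functor $R$ takes unions to fiber products. For $K\subset K'$, the map $R(K')\to R(K)$ is a base change of
$$
Map(K',Y)\to Map\big(K\cup(K'\cap T),Y\big),
$$
so it is a fibration by 2.3.3.

The prism is the union of the simplices
$$
\sigma_i=\big((0,0),\dots,(i,0),(i,1),\dots,(p,1)\big),\qquad 0\le i\le p.
$$
For $i\geq1$, the simplex $\sigma_i$ meets $\sigma_0\cup\dots\cup\sigma_{i-1}$ in its face $\tau_i$ opposite to $(i,0)$. The map $\rho$ is restriction to $\sigma_0$, so it is a composite of base changes of the fibrations $R(\sigma_i)\to R(\tau_i)$. It suffices to show that these are weak equivalences.

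Let $\sigma$ be either $\sigma_i$ or $\tau_i$. Restriction to the face $\sigma\cap T$, and to the face beginning at the last vertex of $\sigma\cap T$, gives
$$
Map(\sigma,Y)=Y(V,\dots,V,y_i,\dots,y_p)\to Y(V,\dots,V)\times Y(V,y_i,\dots,y_p).
$$
This is a fibration by 2.3.3 and a weak equivalence by the Segal condition. Taking the fiber over the degenerate point of the first factor, we get a trivial fibration $R(\sigma)\to Y(V,y_i,\dots,y_p)$. It has a section given by repeating the vertex $V$, and this section is therefore a weak equivalence. The restriction $R(\sigma_i)\to R(\tau_i)$ carries the section for $\sigma_i$ to the section for $\tau_i$. So it is a weak equivalence, as required.

If $Y$ is strict, the last displayed map is an isomorphism. The same argument then shows that each $R(\sigma_i)\to R(\tau_i)$ is an isomorphism. ///

**Proposition 4.2.3.** *Let $B$ be projectively cofibrant, let $\psi:B\to C$ be a morphism, and let $V\in C_0$. Then the maps*
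$$
Hom(V,\psi)\to Hom(jV,j\psi),\qquad Hom(\psi,V)\to Hom(j\psi,jV)
$$
*are weak equivalences between fibrant $n$-precats.*

*Proof:* Pull the square
$$
\begin{array}{ccc}
C_{V/}&\longrightarrow&X_{jV/}\\
\downarrow&&\downarrow\\
C&\longrightarrow&X
\end{array}
$$
back to the object set of $B$. By (2) and 4.2.2, its four terms are levelwise fibrant and its horizontal maps are levelwise weak equivalences.

At each level, the vertical map $\pi$ is $\rho$ followed by the face map which omits the first vertex. For $X$, this face map is a fibration by 2.3.3. For $C$, it is the projection
$$
C(V,y_0)\times C(y_0,\dots,y_p)\to C(y_0,\dots,y_p),
$$
which is a fibration because $C(V,y_0)$ is fibrant. Thus the vertical maps are levelwise fibrations.

By 2.3.4, applying $Map(B,-)$ gives a square as in 2.2.2. By (4), its vertical fibers are $Hom(V,\psi)$ and $Hom(jV,j\psi)$. This proves the assertion for the first map.

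For the second map, read all sequences of objects backwards in 4.2.1, 4.2.2 and the argument just given. The properties that were used, namely (2), 2.3.3, 2.3.4, strictness and the Segal condition, are unchanged by this reversal. ///

### 4.3 Proof of Theorem 4.0.1

Take $B$, $\psi$ and $U$ as in 4.1. By 4.2.3 with $V=\ast$, the $n$-precat $U$ is fibrant, so it is an object of $C$. Let $\epsilon:U_B\to\psi$ correspond to $1_U$ under (3). By naturality, the isomorphism (3) is composition with $\epsilon$.

The morphism of Segal precats $[B,C]\to[B,X]$ is compatible with $\delta$. For each $V\in C_0$ it therefore gives a commutative square in $Ho(nPC)$,
$$
\begin{array}{ccc}
C(V,U)&\xrightarrow{\ \epsilon\circ-\ }&Hom(V,\psi)\\
\downarrow&&\downarrow\\
X(jV,jU)&\xrightarrow{\ j\epsilon\circ-\ }&Hom(jV,j\psi).
\end{array}
$$
The top map is an isomorphism by (3), the left map by (2), and the right map by 4.2.3. Hence so is the bottom map. By (C), every object of $hX$ is isomorphic to some $jV$. Thus $j\epsilon$ is an inverse limit of $j\psi$, and $\varphi$ has an inverse limit by 4.1.1. ///

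**4.3.1—Remark.** Taking $V=j(\ast)$ in the universal property shows that the limit is equivalent to $\underline{Hom}(A,X)(\ast_A,\varphi)$. This is the formula given in [S2].

## 5. Direct limits

**Theorem 5.0.1.** *If $A$ is a small precat, every morphism $\varphi:A\to X$ has a direct limit.*

*Proof:* Take $B$ and $\psi$ as in 4.1.1. Let $L$ be the coequalizer in $nPC$ of
$$
\coprod_{x,y\in S}B(x,y)\times\psi(x)\ \rightrightarrows\ \coprod_{x\in S}B(x)\times\psi(x),
$$
where the two maps send $(b,e)$ to $(sb,e)$ and to $(tb,\psi(b)(e))$. By (1) there are isomorphisms
$$
\underline{Hom}(L,V)\cong Hom(\psi,V)\qquad(V\in C_0),
$$
natural in $V$ in the enriched sense.

Choose a trivial cofibration $i:L\to U$ with $U$ small and fibrant, and let $\epsilon:\psi\to U_B$ correspond to $i$. By naturality, composition with $\epsilon$ is the restriction map $\underline{Hom}(U,V)\to\underline{Hom}(L,V)$. This is a trivial fibration by (A). In the commutative square
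$$
\begin{array}{ccc}
C(U,V)&\xrightarrow{\ -\circ\epsilon\ }&Hom(\psi,V)\\
\downarrow&&\downarrow\\
X(jU,jV)&\xrightarrow{\ -\circ j\epsilon\ }&Hom(j\psi,jV)
\end{array}
$$
the top map is thus an isomorphism in $Ho(nPC)$. So are the vertical maps, by (2) and 4.2.3. As in 4.3, it follows that $j\epsilon$ is a direct limit of $j\psi$, and $\varphi$ has a direct limit by 4.1.1. ///

## 6. Applications

### 6.1 Fiber products and pushouts

**6.1.1.** Let $A$ be the category $x\to y\leftarrow z$, and let $J$ be a cylinder on the point in $nPC$. For $n\geq1$ one may take $J=\overline I$. Define $B$ by $B(y,\dots,y)=J$, and let $B$ agree with $A$ on all other sequences, the two edges ending at the two ends of $J$.

Then $B\to A$ is a levelwise weak equivalence. Also $B$ is projectively cofibrant, since it is obtained from two disjoint representable edges by a pushout of $\{0,1\}\to J$ at the object $y$.

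For a diagram $P\to Q\leftarrow R$ in $nCAT$, we may take $\psi$ to be the composite $B\to A\to C$, with $H$ constant in 4.1.1. The formula of 4.1.2 then gives the inverse limit as
$$
P\times_Q\underline{Hom}(J,Q)\times_QR.
$$

**6.1.2.** Reversing the two edges, the formula of §5 shows that the direct limit of $P\leftarrow Q\to R$ is a fibrant replacement of
$$
P\cup^Q(Q\times J)\cup^QR.
$$
These are the usual homotopy fiber product and homotopy pushout of the model category $nPC$. They are equivalent to $P\times_QR$ when one of the maps is a fibration, and to $P\cup^QR$ when one of the maps is a cofibration, in agreement with [S2, §6.1].
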